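\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\hA}{\widehat A}
\newcommand{\hCH}{\widehat{CH}{}}
\newcommand{\hZ}{\widehat{\bZ}}
\newcommand{\oE}{\overline E}

\begin{document}

\title{On torsion in the kernel of the morphic Abel--Jacobi map}
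\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety, and let $A_r(X)\subset CH_r(X)$ be the group of classes of $r$-cycles algebraically equivalent to zero. By Roitman's theorem \cite{roitman}, the Albanese map identifies the torsion of $A_0(X)$ with that of the Albanese variety. The Abel--Jacobi map is also injective on the torsion of $A_r(X)$ in codimension one and two \cite{murre}. Examples of Totaro \cite{totaro}, Schoen \cite{schoen} and Soul\'e--Voisin \cite{sv} show that this fails in general. Walker \cite{walker} enlarged the target by replacing singular homology with Lawson homology, which is an inductive limit of mixed Hodge structures. He obtained the \emph{morphic Abel--Jacobi map}
\begin{equation}\label{eq:morphic}
\Phi_r: A_r(X)\lra J_r^{\rm mor}(X)=\operatorname{Ext}^1\bigl(\bZ(0),L_rH_{2r+1}(X)\bigr).
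\end{equation}
The classical map factors through $\Phi_r$, and $\Phi_r$ detects cycles which the classical map misses. Walker conjectured that (\ref{eq:morphic}) is an isomorphism on torsion subgroups, so that Roitman's theorem would extend to cycles of every dimension. For a positive result on varieties with small Chow groups, see Suzuki \cite{suzuki}.

We show that the conjecture is false.

\begin{theorem}\label{thm1}
For all integers $r\geq 3$ and $d\geq r+6$ there is a smooth projective complex variety $X$ of dimension $d$ such that the kernel of (\ref{eq:morphic}) contains a subgroup isomorphic to $\bQ/\bZ$.
\end{theorem}

This follows from a statement which does not involve Lawson homology. Recall that for a K3 surface $B$ the group $A_0(B)$ is a $\bQ$-vector space, being divisible and, by Roitman's theorem, torsion free.

\begin{theorem}\label{thm2}
There exist a smooth projective complex variety $X$ of dimension $9$, a projective K3 surface $B$, points $P,Q\in B$ and a correspondence $\Gamma\in CH^6(B\times X)$ such that
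\[
\Gamma_*:A_0(B)\lra A_3(X)
\]
maps the line $\bQ\cdot([P]-[Q])$ onto a group isomorphic to $\bQ/\bZ$.
\end{theorem}

So no other choice of target can repair the conjecture. Any invariant of algebraically trivial cycles which commutes with correspondences, and which factors through the Albanese map on zero-cycles, annihilates these torsion classes. This applies for instance to the Hausdorff quotients of Chow groups studied by Hu \cite{hu} and Chen--Hu \cite{ch}; see Corollary \ref{cor}. We leave open the cases of Walker's conjecture in which $r=1,2$ or the codimension is $3$, $4$ or $5$.

The proof starts from an elementary remark: if $U\subset B$ is the complement of a finite set containing $P$ and $Q$, the rational multiples of $[P]-[Q]$ become torsion classes on $U$. The difficulty is to move this phenomenon to a smooth \emph{projective} variety. To do so we pull back to an affine line bundle over $U$, as in Jouanolou's device \cite{jou}, and multiply by a family of cycles which vanishes at infinity. When the affine bundle degenerates to one with a section, the product specialises along that section to an exterior product with a fixed cycle $z$. The torsion survives because $z$ is not divisible, even modulo torsion. We prove this last fact in Section 4 by pairing cycles with a norm-compatible system of Brauer classes on the base changes of an elliptic K3 surface.

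Several ingredients have precedents. Non-divisible Griffiths classes were found by Bloch and Esnault \cite{be}. Our cycle $z$ is a product of two modified graphs of the kind studied by Kahn \cite{kahn}. Detecting an exterior product by degenerating a generic factor is the method of Schoen \cite{schoen} and Gabber \cite{gabber}, developed further by Schreieder \cite{schreieder} and Alexandrou \cite{alex}.

Throughout, fields have characteristic zero and varieties are irreducible. For a $k$-variety $W$ and a $k$-algebra $R$ we write $W_R=W\times_k\Spec R$; the subscript is omitted when the base field is clear. We write $M/n$ for the cokernel of multiplication by $n$ on an abelian group $M$.

\section{Review of Chow Groups with Coefficients}

Fix an integer $n\geq1$. For a smooth variety $V$ over a field $k$ put
\[
A^p(V,j)=H^p_{\rm Zar}(V,\mathcal K^M_j/n).
\]
Thus $A^p(V,p)=CH^p(V)/n$, and $A^0(V,j)$ is the subgroup of $K_j^M(k(V))/n$ of classes unramified on $V$. The definition extends by direct limits to schemes such as $W_R$, where $W$ is smooth and $R$ is a filtered union of localisations of smooth $k$-algebras. We use the following standard facts; for (a) and (b) see \cite{rost} and \cite{deglise}.

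\medskip
(a) The groups $A^p(V,j)$ form a bigraded ring, contravariant for arbitrary morphisms. A proper morphism $V'\to V$ of relative dimension $d$ induces maps $A^p(V',j)\to A^{p-d}(V,j-d)$. These satisfy the projection formula and commute with flat base change.

\medskip
(b) Let $W$ be a smooth $k$-variety and $\cO$ a discrete valuation ring essentially of finite type over $k$, with fraction field $F$ and residue field $\kappa$. There is an exact sequence
\begin{equation}\label{eq:loc}
A^{p-1}(W_\kappa,j-1)\to A^p(W_\cO,j)\to A^p(W_F,j)\stackrel{\partial}{\to}A^p(W_\kappa,j-1).
\end{equation}
Every class in $CH^p(W_F)/n$ extends to some $c\in CH^p(W_\cO)/n$. The restriction $c_\kappa$ depends only on $c_F$ and is called its specialisation (\cite{fulton}, \S20.3). For $\alpha\in K^M_*(F)/n$ we have
\begin{equation}\label{eq:lin}
\partial(\alpha\cdot c_F)=\partial(\alpha)\cdot c_\kappa .
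\end{equation}
Suppose the valuation is extended to a finite extension of $F$, with ramification index $e$. Then the two sequences (\ref{eq:loc}) are compatible, the maps on the inner terms being restriction and those on the outer terms $e$ times restriction.

\medskip
(c) Let $k$ be algebraically closed. The Merkurjev--Suslin theorem \cite{ms} gives $K_2^M(F)/n\cong H^2(F,\mu_n^{\otimes2})$ for every field $F\supset k$. This group vanishes if $F$ has transcendence degree at most one over $k$. For a smooth projective surface $S$ over $k$, the group $A^0(S,2)$ is the image of $H^2_{\text{\'et}}(S,\mu_n^{\otimes2})$ in $K_2^M(k(S))/n$ (see \cite{bo}). It is a twist of the $n$-torsion of the Brauer group, and in particular a finite birational invariant. Push-forward along a generically finite morphism of such surfaces is given by the norm, and is compatible with push-forward in \'etale cohomology.

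\medskip
All our constructions will commute with reduction from $n$ to a divisor of $n$. We denote the inverse limits over $n$ by $\hA^p(V,j)$ and $\hCH^p(V)$. They are $\hZ$-modules, and the maps we obtain between them are $\hZ$-linear.

Of the map (\ref{eq:morphic}) we need only that it commutes with the action of correspondences between smooth projective varieties \cite{walker}. This has the following consequence.

\begin{lemma}\label{lem:kill}
Let $B$ be a complex projective K3 surface, $X$ a smooth projective complex variety and $\Gamma\in CH_{r+2}(B\times X)$. Then $\Phi_r$ vanishes on $\Gamma_*A_0(B)$.
\end{lemma}

\begin{proof}
We have $\Phi_r\circ\Gamma_*=\Gamma_*\circ\Phi_0$. By the Dold--Thom theorem $L_0H_1(B)=H_1(B,\bZ)=0$, so the target of $\Phi_0$ is zero.
\end{proof}

\section{The Residue Map of a Degenerating Surface}

In Sections 3 and 4, $k$ is a countable algebraically closed field and $k'$ is an algebraic closure of the rational function field $k(u)$.

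Let $\cS\to\bP^1_s\times\bA^1_u$ be the projective Weierstrass family
\begin{equation}\label{eq:K3}
y^2+sxy=x^3+u(s^{12}+1),
\end{equation}
where $s$ and $s^{12}+1$ are regarded as forms of degree $2$ and $12$ on $\bP^1_s$. Let $S$ be the resulting surface over $k'$. The discriminant
\[
-u(s^{12}+1)\bigl(s^6+432u(s^{12}+1)\bigr)
\]
has $24$ simple zeros. Hence $S$ is a smooth K3 surface, and $\pi:S\to\bP^1$ is an elliptic fibration with a section $O$ whose singular fibres are irreducible rational curves with one node.

The fibre of $\cS$ over $u=0$ is irreducible, with equation $y(y+sx)=x^3$. Remove from it the locus $x=y=0$ and the curves over $s=0,\infty$. What remains is a torus $T\cong\bG_m^2$ with coordinates $s$ and $w=y/(y+sx)$, and $\cS\to\bA^1_u$ is smooth along $T$.

Consider the valuation $v_0$ of $k(\cS)$ defined by the divisor $u=0$, the valuation $v_1$ of its residue field $k(s,w)$ defined by $s=0$, and the valuation $v_2$ of $k(w)$ defined by $w=0$. Put $E=k'(S)$, an algebraic extension of $k(\cS)$. Fix an extension of the composite of $v_0,v_1,v_2$ to an algebraic closure $\oE$. On each finite extension $F$ of $E$ inside $\oE$ we then get a chain of three valuations, again denoted by $v_0,v_1,v_2$. The first has value group $\bQ$, and its residue field $\kappa_F$ is finite over $\kappa_E=k(T)$. The other two are discrete, and the last residue field is $k$. For $F\subset F'$ let $e(F'/F)\geq 1$ be the product of the ramification indices of $v_1$ and $v_2$.

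\begin{lemma}\label{lem:res}
For each such $F$ and each smooth $k$-variety $W$ there are homomorphisms
\[
\rho_F:A^p(W_F,p+2)\to CH^p(W)/n,\qquad \spe_F:CH^p(W_F)/n\to CH^p(W)/n
\]
with the following properties.
\begin{enumerate}
\item $\spe_F(c_F)=c$ for $c\in CH^p(W)/n$.
\item $\rho_F(\alpha\cdot c)=\rho_F(\alpha)\spe_F(c)$ for $\alpha\in K_2^M(F)/n$ and $c\in CH^p(W_F)/n$. Here $\rho_F(\alpha)\in\bZ/n$ refers to the case $W=\Spec k$.
\item $\rho_{F'}(a_{F'})=e(F'/F)\rho_F(a)$ for $F\subset F'$ and $a\in A^p(W_F,p+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation ring $\cO$ of $v_0$ on $F$ is the union of its intersections with the finite extensions of $k(\cS)$ in $F$. These are discrete valuation rings essentially of finite type over $k$. Since $F$ contains all roots of $u$, each of them is contained in another with ramification index divisible by $n$. So the outer terms of (\ref{eq:loc}) vanish in the limit, and $A^p(W_\cO,j)\cong A^p(W_F,j)$. Restriction to the closed fibre therefore defines a ring homomorphism
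\[
r_F:A^*(W_F,*)\lra A^*(W_{\kappa_F},*).
\]
It is compatible with extensions of $F$ and with pull-back from $W$.

Let $\rho_F$ be $r_F$ followed by the boundary maps for $v_1$ and $v_2$. Let $\spe_F$ be $r_F$ followed by the specialisation maps for $v_1$ and $v_2$. The first property is clear. The second follows by applying (\ref{eq:lin}) twice, and the third from the last assertion of (b).
\end{proof}

\begin{lemma}\label{lem:beta}
There is a class $\beta\in\hA^0(S,2)$ such that $\rho_E(\beta)\in\hZ$ is a nonzero integer $m$.
\end{lemma}

\begin{proof}
Since $\cS\to\bA^1_u$ is smooth along $T$, the theory of nearby cycles gives a map
\[
\psi:H^2_{\text{\'et}}(S,\mu_n^{\otimes2})\lra H^2_{\text{\'et}}(T,\mu_n^{\otimes2}).
\]
After restriction to generic points it agrees with $r_E$. Indeed, both maps are given by restriction to the henselisation of $E$ at $v_0$, whose absolute Galois group is that of $k(T)$.

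Embed $k$ in $\bC$. By the comparison theorem for nearby cycles (\cite{sga7}, expos\'e XIV), the maps $\psi$ are the reductions modulo $n$ of the analogous map $H^2(\cS_u(\bC),\bZ(2))\to H^2(T(\bC),\bZ(2))$, where $u\neq0$ is a small complex number. Up to sign, the double residue on the latter group is evaluation on the compact torus $\gamma_0=\{|s|=|w|=1\}$. As $\cS\to\bA^1_u$ is a submersion near $\gamma_0$, this torus moves in a smooth family of tori $\gamma_u\subset\cS_u(\bC)$. We conclude that on classes coming from $H^2(\cS_u(\bC),\bZ(2))$ the map $\rho_E$ is, up to sign, evaluation on $\gamma_u$.

It remains to see that $\gamma_u$ is nonzero in rational homology. The relative form $\omega=ds\wedge dx/(2y+sx)$ is holomorphic on the K3 surfaces $\cS_u$ and near $T$. Its restriction to $T$ is $(ds/s)\wedge(dw/w)$. Hence $\int_{\gamma_u}\omega$ tends to $\pm(2\pi i)^2\neq 0$ as $u\to0$.
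\end{proof}

\section{Norms of Brauer Classes and Exterior Products}

Choose $\xi\in k$ with $\xi^{12}=-1$. From now on we use the coordinate $t=1/(s-\xi)$ on the base of $\pi$ and denote the fibres by $C_t$. Thus $C_\infty$ is a nodal rational curve. Let $\nu:\bP^1\to S$ be its normalisation and $o$ a point of $C_\infty$. With $\Delta$ the diagonal, put
\[
\Theta=[\Delta]-[o\times S]-[C_\infty\times O]\in CH^2(S\times S).
\]

\begin{lemma}\label{lem:infty}
We have $(\id\times\nu)^*\Theta=0$ in $CH^2(S\times\bP^1)$.
\end{lemma}

\begin{proof}
A class in $CH^2(S\times\bP^1)$ is determined by its restriction to $S\times{\rm pt}$ and its push-forward to $S$. For $(\id\times\nu)^*[\Delta]$, the transposed graph of $\nu$, these are $[o]$ and $[C_\infty]$. So this class equals $[o\times\bP^1]+[C_\infty\times{\rm pt}]$. Since $\nu^*O$ has degree one, it cancels against the pull-backs of the other two terms.
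\end{proof}

Let $k''$ be an algebraic closure of $k'(\sigma)$, where $\sigma$ is a new variable. Put
\[
Y=S_{k''}\times C_\sigma,\qquad z=\Theta|_Y\in CH^2(Y).
\]
The goal of this section is:

\begin{proposition}\label{prop:retract}
For each smooth $k$-variety $W$ there is a $\hZ$-linear map
\[
\lambda:\hCH^{p+2}(W_{k''}\times Y)\lra\hCH^p(W)
\]
such that $\lambda(c\times z)=mc$ for all $c\in CH^p(W)$, where $m\neq0$ is the integer of Lemma \ref{lem:beta}.
\end{proposition}

Identify $k'(\sigma)$ with the function field of the base of $\pi$ by $t=\sigma$. For a finite extension $L$ of $k'(\sigma)$ inside $k''$, let $D_L\to\bP^1$ be the corresponding morphism of smooth projective $k'$-curves. Let $S_L$ be a projective resolution of $S\times_{\bP^1}D_L$. By (c), the group $A^0(S_L,2)$ does not depend on the resolution.

\begin{lemma}\label{lem:norm}
The norm map $A^0(S_L,2)\to A^0(S,2)$ is surjective.
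\end{lemma}

\begin{proof}
Embed $k'$ in $\bC$, pass to complex points, and take homology with coefficients in $\bZ/n$. The class of $O$ dies at the generic point of $S$. So by (c) and Poincar\'e duality it suffices to show that $H_2(S)$ is generated by $[O]$ and the image of $H_2(S_L)$.

Let $a\in H_2(S)$, and let $C_{t_0}$ be a smooth fibre. After subtracting a multiple of $[O]$ we may assume $a\cdot[C_{t_0}]=0$. The exact sequence
\[
H_2(S\setminus C_{t_0})\lra H_2(S)\lra H_0(C_{t_0})
\]
shows that $a$ is then represented by a cycle in $S\setminus C_{t_0}$.

Choose a simple semi-algebraic arc $I\subset\bP^1(\bC)\setminus\{t_0\}$ through all the critical values of $\pi$. The compact semi-algebraic set $\pi^{-1}(I)$ is a deformation retract of some open neighbourhood. This neighbourhood contains $\pi^{-1}(N)$ for a sufficiently thin closed disc $N$ having $I$ in its interior. As $\pi$ is a fibre bundle outside $I$, the space $S\setminus C_{t_0}$ retracts by deformation onto $\pi^{-1}(N)$. Hence $a$ is represented by a cycle in $\pi^{-1}(I)$.

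The branched covering $D_L\to\bP^1$ has a continuous section over the arc $I$. Therefore $S'=S\times_{\bP^1}D_L\to S$ has a continuous section over $\pi^{-1}(I)$, and $a$ comes from $H_2(S')$. The singularities of $S'$ have local equations $xy=\tau^e$. So the exceptional locus $Z_0$ of the minimal resolution $S_L\to S'$ is a disjoint union of chains of smooth rational curves. The exact sequence
\[
H_2(S_L)\lra H_2(S_L,Z_0)=H_2(S')\lra H_1(Z_0)=0
\]
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:retract}]
For each pair $(L,n)$ consider the set of elements of $A^0(S_L,2)$ whose norm is $\beta$ modulo $n$. It is finite by (c) and nonempty by Lemma \ref{lem:norm}. The inverse limit of these sets is therefore nonempty. We thus obtain classes
\[
\beta_L\in\hA^0(S_L,2),\qquad \beta_{k'(\sigma)}=\beta,
\]
compatible with all norm maps.

Fix $n$ and put $V=W_{k'}\times S$, so that $W_{k''}\times Y=V\times_{k'}C_\sigma$. A class $a\in CH^{p+2}(W_{k''}\times Y)/n$ is defined over some $L$, that is, on the generic fibre of $V\times S_L\to D_L$. Extend it to $\bar a\in CH^{p+2}(V\times S_L)/n$ and set
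\[
\mu(a)=\pr_{V*}\bigl(\bar a\cdot\pr_{S_L}^*\beta_L\bigr)\in A^p(V,p+2).
\]

We check that this is well defined. Two extensions $\bar a$ differ by a class supported over finitely many closed points of $D_L$. Such a class is a sum of classes $(\id\times i)_*b$, where $i:N\to S_L$ is the normalisation of a component of a fibre. Now $i^*\beta_L$ lies in $A^0(N,2)\subset K_2^M(k'(N))/n$, which is zero by (c). By the projection formula these classes contribute nothing to $\mu(a)$. Next let $L\subset L'$, and choose the resolution $S_{L'}$ so that there is a morphism $g:S_{L'}\to S_L$. We may then use $(\id\times g)^*\bar a$ as the extension over $L'$. Since $g_*\beta_{L'}=\beta_L$, the projection formula shows that the value of $\mu(a)$ is unchanged. The case $L=L'$ gives independence of the resolution. Finally, two classes over $L$ with the same image over $k''$ agree over some $L'$. So $\mu$ is a well-defined homomorphism.

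Restrict $\mu(a)$ to the generic fibre $W_E$ of $V\to S$ and define
\[
\lambda(a)=\rho_E\bigl(\mu(a)|_{W_E}\bigr)\in CH^p(W)/n .
\]
These maps are compatible as $n$ varies. For $a=c\times z$ we may take $S_L=S$ and $\bar a=c\times\Theta$. The last two terms of $\Theta$ do not dominate the first factor of $S\times S$, so only the diagonal contributes to $\mu(a)|_{W_E}$. This gives $\mu(a)|_{W_E}=\beta\cdot c_E$, and $\lambda(a)=mc$ by Lemmas \ref{lem:res} and \ref{lem:beta}.
\end{proof}

We shall apply the proposition twice in succession. Starting from $k=\overline{\bQ}$, the construction above yields data $S_1,\Theta_1,\sigma_1,Y_1,z_1$ and a field $k_1=k''$. Starting again from $k=k_1$, it yields data $S_2,\Theta_2,\sigma_2,Y_2,z_2$ and a field $k_2$. We change notation and from now on write
\[
Y=(Y_1)_{k_2}\times Y_2,\qquad z=z_1\times z_2\in CH^4(Y).
\]

\begin{corollary}\label{cor:lambda}
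There is a $\hZ$-linear map $\lambda:\hCH^4(Y)\to\hZ$ such that $\lambda(z)$ is a nonzero integer.
\end{corollary}

\begin{proof}
Compose the map of Proposition \ref{prop:retract} for $k=k_1$, $W=Y_1$ with the one for $k=\overline{\bQ}$, $W=\Spec k$.
\end{proof}

\section{The Construction of the Torsion Cycles}

We use Section 3 a third time, now with $k=k_2$. Let $B$ be the resulting K3 surface over $k_2'$. From here on $E=k_2'(B)$, $\oE$, $\rho_F$, $\spe_F$, $\beta$ and $m$ refer to this surface. Let $P\in B(E)$ be the generic point and let $Q\in B(k_2')$ be any point. Put
\[
\zeta=[P]-[Q]\in A_0(B_{\oE}).
\]
By Roitman's theorem, $q\zeta$ is defined for every $q\in\bQ$.

Extend all scalars to $\oE$. Choose sections $g_0,g_1,g_2$ of a sufficiently ample line bundle on $B$ such that the common zero set $\Sigma$ of $g_1$ and $g_2$ is finite and contains $P$ and $Q$, and such that $g_0$ vanishes at no point of $\Sigma$. Put $U=B\setminus\Sigma$ and
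\[
Z=(S_1\times S_1)\times(S_2\times S_2),\qquad \Theta=\Theta_1\times\Theta_2\in CH^4(Z).
\]
Let $t_i:Z\to\bP^1$ be the elliptic fibration of the second copy of $S_i$. Let $Z^\circ\subset Z$ be the union of the smooth fibres of $(t_1,t_2)$. It lies over $\bA^2$. The fibre over $(\sigma_1,\sigma_2)$ is $Y$, and $\Theta|_Y=z$.

Let $R$ be the local ring of $\oE[\varepsilon]$ at $\varepsilon=0$, and consider the equation
\begin{equation}\label{eq:bundle}
g_1\cdot(t_1-\sigma_1)+g_2\cdot(t_2-\sigma_2)=\varepsilon g_0 .
\end{equation}
In $(\bA^2\times U)_R$ it defines an affine line bundle $H$ over $U_R$. In $(Z^\circ\times U)_R$ it defines the scheme $\cX=Z^\circ\times_{\bA^2}H$. This scheme is smooth, with geometrically connected fibres of dimension $6$, over a dense open subset of $H$. So $\cX$ is smooth over $R$, and its geometric generic fibre is irreducible of dimension $9$. Its special fibre $\cX_0$ contains $Y\times U$.

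Let $K$ be an algebraic closure of $\oE(\varepsilon)$. Resolving the singularities of the closure of $\cX_K$ in $(Z\times B)_K$, we obtain a smooth projective $K$-variety $X$ containing $\cX_K$ as a dense open subset, together with morphisms
\[
h:X\to Z_K,\qquad f:X\to B_K .
\]
Put $\Gamma=(f,\id)_*h^*\Theta\in CH^6(B\times X)$. For a zero-cycle $a$ on $B_K$ we have
\[
\Gamma_*a=h^*\Theta\cdot f^*a .
\]

\begin{proposition}\label{prop:vanish}
We have $\Gamma_*[x]=0$ for all $x\in\Sigma$. In particular $\Gamma_*\zeta=0$.
\end{proposition}

\begin{proof}
By density, equation (\ref{eq:bundle}) holds on the whole open subset of $X$ where $t_1$ and $t_2$ are finite. Over $x$ its left side vanishes and its right side does not. Hence
\[
f^{-1}(x)\subset\{t_1=\infty\}\cup\{t_2=\infty\}.
\]
The class $f^*[x]$ is represented by a cycle supported on $f^{-1}(x)$ (\cite{fulton}, \S6.2). So it suffices to show that $h^*\Theta\cdot[N]=0$ for each closed subvariety $N\subset X$ on which one of the $t_i$ equals $\infty$.

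Let $j:\widetilde N\to X$ be a resolution of $N$. The projection $\widetilde N\to S_i\times S_i$ lands in $S_i\times C_\infty$. It lifts to $S_i\times\bP^1$, because $\widetilde N$ is normal and its map to $C_\infty$ is either dominant or constant. By Lemma \ref{lem:infty} the pull-back of $\Theta_i$ to $\widetilde N$ vanishes. Therefore $h^*\Theta\cdot[N]=j_*j^*h^*\Theta=0$.
\end{proof}

\begin{remark}
Two factors are needed in $Z$ so that $\Sigma$ has codimension two in $B$. With a single factor the same construction would annihilate all zero-cycles supported on an ample curve. The surface $U$ would then be affine, and $CH_0(U)$ would have no torsion.
\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

By Proposition \ref{prop:vanish}, the homomorphism
\begin{equation}\label{eq:line}
\bQ\lra A_3(X),\qquad q\longmapsto\Gamma_*(q\zeta)
\end{equation}
vanishes on $\bZ$. We now bound its kernel from above. Let $F_0\subset\oE$ be a finite extension of $E$ over which all the points of $\Sigma$ are rational. With $\lambda$ as in Corollary \ref{cor:lambda}, put
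\[
M=e(F_0/E)\,m\,\lambda(z).
\]
This is a nonzero integer.

\begin{proposition}\label{prop:bound}
The kernel of (\ref{eq:line}) is contained in $\frac1M\bZ$.
\end{proposition}

\begin{proof}
Let $q=a/b$ be in the kernel, with $a,b$ coprime integers. The class $\Theta\times q\zeta$ is defined on $(Z\times B)_{\oE}$, and we may pull it back to $\cX$. Its restriction to $\cX_K$ is the restriction of $\Gamma_*(q\zeta)$, hence zero. It then already vanishes over a finite extension of $\oE(\varepsilon)$. Extend the valuation of $R$ to that field; the residue field remains $\oE$. By specialisation (\cite{fulton}, \S20.3) the class vanishes on $\cX_0$. Restricting further, we find that $z\times q\zeta$ vanishes on $(Y\times U)_{\oE}$.

By the localisation sequence there are classes $c_x\in CH^4(Y_{\oE})$, for $x\in\Sigma$, with $z\times q\zeta=\sum_x c_x\times[x]$. Multiplying by $b$ gives
\begin{equation}\label{eq:rel}
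a\,z\times([P]-[Q])=b\sum_{x\in\Sigma}c_x\times[x].
\end{equation}
Choose a finite extension $F$ of $F_0$ in $\oE$ such that the $c_x$ are defined over $F$ and (\ref{eq:rel}) holds in $CH^6(Y_F\times B_F)$.

Multiply (\ref{eq:rel}) by the pull-back of $\beta\in\hA^0(B,2)$ and push forward to $Y_F$. By the projection formula this operation sends $c\times[x]$ to $x^*\beta\cdot c$. The class $P^*\beta$ is the restriction of $\beta$ to the function field $E$. The class $Q^*\beta$ vanishes by (c), since it is defined over the algebraically closed field $k_2'$. We obtain
\[
a\,P^*\beta\cdot z_F=b\sum_{x\in\Sigma}x^*\beta\cdot c_x\qquad\text{in }\hA^4(Y_F,6).
\]
Now apply $\rho_F$, with $W$ the $k_2$-variety $Y$. All the classes $x^*\beta$ are defined over $F_0$. Writing $e=e(F/F_0)$, we get from Lemmas \ref{lem:res} and \ref{lem:beta}
\[
a\,e\,e(F_0/E)\,m\,z=b\,e\sum_{x\in\Sigma}\rho_{F_0}(x^*\beta)\,\spe_F(c_x)\qquad\text{in }\hCH^4(Y).
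\]
Applying $\lambda$ gives $aeM\in be\,\hZ$. Since $\hZ$ is torsion free we may cancel $e$. Thus $b$ divides the integer $aM$, and hence divides $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The kernel of (\ref{eq:line}) lies between $\bZ$ and $\frac1M\bZ$, so it is infinite cyclic. The image is therefore isomorphic to $\bQ/\bZ$. The field $K$ is countable, and we choose an embedding $K\subset\bC$. As $K$ is algebraically closed, the map $CH_3(X)\to CH_3(X_{\bC})$ is injective. So the base changes to $\bC$ of $X$, $B$, $P$, $Q$ and $\Gamma$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $X$ be the complex variety just constructed and put $X'=X\times\bP^{r-3}\times\bP^{d-r-6}$. The map $CH_3(X)\to CH_r(X')$ sending $c$ to $c\times[\bP^{r-3}]\times[{\rm pt}]$ is injective and is induced by a correspondence. Composing with $\Gamma$, we get a correspondence from $B$ to $X'$ under which the image of $A_0(B)$ contains $\bQ/\bZ$. By Lemma \ref{lem:kill} this image lies in the kernel of $\Phi_r$.
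\end{proof}

We end with three further properties of these classes. Recall that a homomorphism from $A_r(X)$ to an abelian variety is \emph{regular} if it induces a morphism on the base of every algebraic family of cycles with smooth connected pointed base. Following \cite{ch}, let $D_r(X)\subset A_r(X)$ be the group of classes lying in the closure of the rationally trivial cycles for the Chow topology. Chen and Hu show that $D_r(X)$ is divisible (\cite{ch}, Theorem 1.1); the second assertion below shows that it need not be uniquely divisible.

\begin{corollary}\label{cor}
The subgroup $\bQ/\bZ\subset A_3(X)$ constructed above
\begin{enumerate}
\item is annihilated by every regular homomorphism;
\item is contained in $D_3(X)$;
\item is fixed elementwise by $\operatorname{Gal}(K/K_0)$, for a finitely generated field of definition $K_0$ of $X$ with algebraic closure $K$.
\end{enumerate}
\end{corollary}

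\begin{proof}
The first assertion holds because every morphism from $B$ to an abelian variety is constant. For the second, $D_0(B)$ is the Albanese kernel $A_0(B)$ (\cite{hu}, Proposition 3.3), and correspondences preserve the groups $D_r$ (\cite{ch}, Theorem 3.2). For the third, note that $K$ has finite transcendence degree over $\bQ$. So we may choose $K_0$ such that $X$, $B$, $\Gamma$, $P$ and $Q$ are defined over it. Then $\zeta$ is Galois invariant, and so is each $q\zeta$ because $A_0(B_K)$ is uniquely divisible.
\end{proof}

\end{document}
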